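\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Pseudoconcave embeddings of real manifolds and the theorem of Hartogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed connected smooth manifold of dimension at least three has, for each $p$, a topological embedding into a complex projective space whose image is $p$-pseudoconcave. This means that the image obeys the local maximum principle of a $p$-dimensional complex manifold. In particular, for every $p\ge2$ there is a $p$-pseudoconcave topological $2p$-sphere that is nowhere a complex manifold. Thus the theorem of Hartogs, which holds for continuous graphs in every codimension, does not extend to topological submanifolds. The main ingredient is a star-shaped set of small dimension which is filled by $p$-dimensional analytic discs away from a thin boundary. The embedding is obtained by inductively attaching such sets to the manifold in general position.
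\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Analytic structure can often be detected by a maximum principle. The prototype is the theorem of Hartogs~\cite{Ha}: a continuous function is holomorphic as soon as the complement of its graph is pseudoconvex. Oka~\cite{Ok} and Nishino~\cite{Ni} extended this to many-valued functions, and Basener~\cite{Ba} and Sibony~\cite{Si} obtained counterparts for uniform algebras. In all these results the set in question is presented as a graph, or has small fibres over a domain in $\C^p$. We ask whether it suffices to know the topological type of the set: {\it must a topological submanifold of dimension $2p$ that obeys the maximum principle of a $p$-dimensional complex manifold be complex analytic?}

The maximum principle we have in mind is the following. A closed subset $X$ of an $N$-dimensional complex manifold is called {\it $p$-pseudoconcave} if, whenever $u$ is a real $\mathcal C^2$ function near $z\in X$ and $u|_X$ has a local maximum at $z$, the Levi form of $u$ at $z$ has at most $N-p$ positive eigenvalues. Closed complex submanifolds of dimension $p$ have this property. By the work of S\l odkowski~\cite{Sl}, it is equivalent to $X$ being a $(p-1)$-maximum set, and to the complement of $X$ being pseudoconvex of order $p$ in the sense of Rothstein. For $p=N-1$ this is ordinary local pseudoconvexity.

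The closest earlier result is due to Pawlaschyk and Shcherbina~\cite{PS}, who proved that the graph of a continuous map from a domain in $\C^p$ to $\C^{N-p}$ is $p$-pseudoconcave only if the map is holomorphic. It follows that the answer to our question is positive for $\mathcal C^1$ submanifolds, since these are locally graphs. In the other direction, the constructions of Stolzenberg~\cite{St} and Wermer~\cite{We} give pseudoconcave sets without analytic structure, but they do not produce manifolds. In this paper we show that the answer is negative for every $p\ge2$. In fact, from dimension three on, the topology of a manifold puts no bound on its order of pseudoconcavity.

\begin{theorem}\label{t.main}
Let $\M$ be a closed connected smooth manifold of dimension $d\ge3$, let $p\ge1$, and let $N\ge480(3p+d)$. Then there is a topological embedding $f:\M\to\C\PP^N$ such that $f(\M)$ is $p$-pseudoconcave.
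\end{theorem}

\begin{theorem}\label{t.hartogs}
For $p\ge2$ and $N\ge480(5p+3)$, there is a $p$-pseudoconcave set $X\subset\C\PP^N$ which is homeomorphic to $S^{2p}$ and contains no $p$-dimensional complex manifold.
\end{theorem}

Intersecting $X$ with an affine chart gives a closed topological submanifold of $\C^N$ with the same local properties. The constant $480$ has not been optimized, but the codimension must grow linearly with $p$; see Remark~\ref{r.codim}. Our method does not apply to surfaces or to submanifolds of real codimension two, and we make no claim about these cases.

We obtain $f(\M)$ as a Hausdorff limit of sets that are unions of $p$-dimensional analytic discs. Each of these sets is the image of a space that deforms onto $\M$, which we call a frame. To pass to a finer frame, we attach a disc through every point of $\M$. We then attach further discs through the boundaries of the first ones, and so on, until all boundaries lie in $\M$. The difficulty is to finish this process without creating either new loops or intersections between distant parts of $\M$. Loops are avoided by using star-shaped sets, and intersections by using sets of small dimension.

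Two classical ideas enter the proof. The first is that a very thin set can have a hull with interior, as in the examples of Vitushkin~\cite{Vi}. Ours is built from the homogeneous Green function of a quadratic polynomial, see Hubbard--Papadopol~\cite{HP}. The second is that maps of manifolds of dimension at least three can be modified along arcs so as to have connected fibres. This goes back to Keldysh~\cite{Ke} and Walsh~\cite{Wa}; see also Bryant--Ferry--Mio~\cite{BFM}. We prove the elementary version that we need.
\smallskip

\noindent{\bf Organization of the paper.} Section~\ref{S:prelim} contains a limit lemma and a general position lemma. In Section~\ref{S:model} we construct the star-shaped model sets. In Section~\ref{S:frames} we define frames, and cover a frame by small copies of the model. In Section~\ref{S:pert} we move $\M$ so that it passes through the boundaries of these copies. In Section~\ref{S:refine} we use this to refine a frame. The theorems are proved in Section~\ref{S:main}.
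\smallskip

\noindent{\bf Notation.} We fix $\M$, $d$ and $p$ as in Theorem~\ref{t.main}, and a Riemannian metric on $\M$. Set
$$k=12(3p+d),\qquad N=40k,\qquad \PP=\C\PP^N .$$
It suffices to treat this value of $N$, because a $p$-pseudoconcave subset of $\PP$ remains so in a larger projective space. The Fubini--Study distance is normalized by $\sin\dist([Z],[Z'])=\min_{\lambda\in\C}|Z-\lambda Z'|/|Z|$. The product $\M\times\PP$ carries the maximum of the two distances. A {\it Peano continuum} is a compact, connected, locally connected metric space. By the Hahn--Mazurkiewicz theorem, these spaces are exactly the continuous images of $[0,1]$. Their connected open subsets are path connected.

\section{Some notions of concavity and size}\label{S:prelim}

In this section we record two simple facts. By a {\it $p$-disc} in a complex manifold we mean a holomorphic embedding of a neighbourhood of $0\in\C^p$. The image of $0$ is its {\it centre}.

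\begin{lemma}\label{L:limit}
Let compact sets $X_j\subset\PP$ converge to $X$ in the Hausdorff metric. Suppose that each point of $X_j$ is the centre of a $p$-disc contained in $X_j$. Then $X$ is $p$-pseudoconcave.
\end{lemma}

\begin{proof}
Suppose that $u|_X$ has a local maximum at $z$, and that the Levi form of $u$ at $z$ has at least $N-p+1$ positive eigenvalues. Subtracting $|\cdot-z|^4$ in local coordinates, we may assume that the maximum is strict. Then $u|_{X_j}$ has a local maximum at a point $z_j$ for large $j$, with $z_j\to z$. The Levi form of $u$ at $z_j$ is nonpositive on the tangent space of a $p$-disc. For large $j$ it is also positive definite on a subspace of dimension $N-p+1$. This is impossible.
\end{proof}

We say that a subset of a smooth manifold {\it has size $a$} if it is contained in a countable union of Lipschitz images of subsets of $\R^a$. Thus a set of size $a$ has every larger size as well. Size is preserved by locally Lipschitz maps and by countable unions, and it is additive under products. A subset of $\R^n$ of size $a<n$ has measure zero.

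\begin{lemma}\label{L:gp}
Let $\Lambda_u:\R^n\to\R^c$ be a smooth family of surjective linear maps, parametrized by a manifold $U$ of dimension $a$. Let $Z\subset\R^c$ have size $a'$, where $a+a'<c$. Then for almost every $L\in\R^n$ we have $\Lambda_uL\notin Z$ for all $u\in U$.
\end{lemma}

\begin{proof}
Locally in $u$, complete $\Lambda_u$ to a smooth family of isomorphisms $\R^n\to\R^c\times\R^{n-c}$. This shows that $\{(u,L):\Lambda_uL\in Z\}$ has size $a+a'+n-c<n$. So does its projection to $\R^n$.
\end{proof}

\section{A model set with a thin boundary}\label{S:model}

In this section we construct the sets that will be attached to $\M$. We begin with a single block of $40$ variables, denoted by $(\zeta,w)=(\zeta,w_1,\dots,w_{39})$.

\begin{lemma}\label{L:block}
There are compact sets $G\subset G_1\subset G_2\subset H\subset\C^{40}$ with the following properties.
\begin{itemize}
\item[(a)] $H=\{h\le1\}$, where $h$ is continuous, positive off the origin, and satisfies $h(\lambda z)=|\lambda|h(z)$ for $\lambda\in\C$.
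\item[(b)] Every point of $H\setminus G$ is the centre of a $1$-disc contained in $H$.
\item[(c)] $G_1$ is a Peano continuum, it contains $e_0=(1,0,\dots,0)$, and $\zeta\ne0$ on $G_1$.
\item[(d)] $G_2=\{\lambda z:z\in G_1,\ 0\le\lambda\le1\}$, and $G_2$ has size $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P(u)=u(u+c)$ with $c=2^{41}$, and let $J$ be the set of points with bounded orbit under $P$. Note that $0\in J$. Points outside the disc $\Delta=\{|u|\le2c\}$ escape to infinity, and the critical value $-c^2/4$ lies outside $\Delta$. The preimage of $\Delta$ lies in $\{|u|\le4\}\cup\{|u+c|\le4\}$, where $|P'|\ge c-8$. Hence $P$ has two inverse branches $\Delta\to\Delta$ with Lipschitz constant $2^{-40}$.

It follows that $J^{39}$ is covered by $2^{39n}$ sets of diameter $O(2^{-40n})$, each lying in one of the sets of the preceding generation. Choose a point in each set, and join it to the point chosen in its parent. The total length of these segments is finite. Going around the resulting finite trees and applying the Arzel\`a--Ascoli theorem, we get a Lipschitz curve $\ell:[0,1]\to\C^{39}$ whose image contains $J^{39}$.

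Let $g=\lim2^{-n}\log^+|P^{\circ n}|$ be the Green function of $J$; see~\cite[\S9]{Mi}. It is continuous, vanishes exactly on $J$, and is harmonic off $J$. The function $g-\log|u|$ extends harmonically to $\infty$ with value $0$. Near a point outside $J$ we have $g=2^{-n}\log|\beta\circ P^{\circ n}|$ for large $n$, where $\beta$ is the B\"ottcher coordinate at infinity. The critical point of $P$ is simple and is not periodic. So the zeros of $(P^{\circ n})'$ are simple, and therefore so are the zeros of $\partial g/\partial u$. Put
$$h_0(\zeta,w_l)=|\zeta|e^{g(w_l/\zeta)},\qquad h_0(0,w_l)=|w_l|,\qquad h=\max_l h_0(\zeta,w_l),$$
and define $H$ by (a). Let
\begin{align*}
G&=\{(\zeta,\zeta u):|\zeta|=1,\ u\in J^{39}\},\\
G_1&=\{(\zeta,\zeta\ell(s)):s\in[0,1],\ |\zeta|\,h(1,\ell(s))=1\},
\end{align*}
and define $G_2$ by (d). Then $G\subset G_1$, and (a), (c) and (d) are clear.

To prove (b), let $(\zeta,w)\in H\setminus G$. Then $|\zeta|<1$. Call an index $l$ {\it active} if $h_0(\zeta,w_l)=1$. Along the disc that we construct, $w_l$ is kept constant if $l$ is not active, and $h_0(\zeta,w_l)$ is kept equal to $1$ if $l$ is active.

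Suppose first that $\zeta=0$. For active $l$, near $(0,w_l)$ the function $\log h_0$ is the real part of a holomorphic function whose derivative in $w_l$ is nonzero. Keeping that function constant determines $w_l$ as a holomorphic function of $\zeta$. This gives the disc.

Suppose now that $\zeta\ne0$, and put $u_l=w_l/\zeta$. For active $l$ we have $g(u_l)>0$. So $g=\operatorname{Re}\gamma_l$ near $u_l$, where $\gamma_l$ is holomorphic and $\gamma_l-\gamma_l(u_l)$ vanishes at $u_l$ to order $1$ or $2$. Let $\nu$ be the largest of these orders, with $\nu=1$ if no index is active. There are holomorphic germs $u_l(s)$ with $u_l(0)=u_l$ and $\gamma_l(u_l(s))=\gamma_l(u_l)+s^\nu$. Set $\zeta(s)=\zeta\exp(-s^\nu)$, and $w_l(s)=\zeta(s)u_l(s)$ for active $l$. If $\nu=1$, then $\zeta'(0)\ne0$. If $\nu=2$, then $w_l'(0)\ne0$ for some $l$. In both cases we obtain a $1$-disc in $H$.
\end{proof}

We now write points of $\C^N$ as $z=(z_1,\dots,z_k)$, with {\it blocks} $z_i\in\C^{40}$. Let $B=H^k$. This is a star-shaped compact neighbourhood of the origin. Let $e=(e_0,\dots,e_0)$, and set
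\begin{align*}
T&=\{z\in B:\text{at least $k-p+1$ blocks of $z$ lie in $G_1$}\},\\
E&=\{z\in B:\text{at least $2k/3$ blocks of $z$ lie in $G_2$}\},\\
W&=T\cup[0,e].
\end{align*}
The set $W$ is a Peano continuum, since $T$ is a finite union of products of copies of $H$ and $G_1$, all containing $e$. For a compact set $S\subset B$ which is star-shaped about $0$, put
$$F(S)=\bigcup_{y\in S}\bigl\{z\in B: z_i\in G_2\cup\{y_i\}\text{ for all but at most $p$ indices $i$}\bigr\}.$$
Note that $W\subset F(\{0\})\subset E$, and that $F(\{0\})\subset F(S)$.

\begin{lemma}\label{L:F}
Let $S$ be as above.
\begin{itemize}
\item[(a)] $F(S)$ is star-shaped about $0$. It is a Peano continuum if $S$ is one.
\item[(b)] Every point of $F(S)\setminus W$ is the centre of a $p$-disc contained in $F(S)$.
\item[(c)] $F(\{0\})$ has size $6k-28p$, and $E$ has size $29k$. If $S$ has size $6k$, then $F(S)$ has size $12k$.
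\item[(d)] If $z\in F(S)\setminus E$, then there are $y\in S$ and a set $I$ of $k/4$ indices such that $z_i=y_i\ne0$ for all $i\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $S$, $G_2$ and $H$ are star-shaped. Moreover, $F(S)$ is a finite union of continuous images of products of $S$ with copies of $G_2$ and $H$, and all these images contain $0$. This gives (a).

For (b), let $y\in S$ be associated with $z$ as in the definition of $F(S)$. Since $z\notin T$, at least $p$ blocks of $z$ lie outside $G$. These include the at most $p$ blocks with $z_i\notin G_2\cup\{y_i\}$. Choose $p$ blocks outside $G$ that include all the latter. Move each chosen block along a disc given by Lemma~\ref{L:block}(b), and keep the other blocks fixed.

For (c), the three sets have sizes $3k+80p$, $2k+80k/3$ and $6k+3k+80p$, respectively. Since $k\ge36p$, we have $3k+80p\le6k-28p$.

For (d), more than $k/3$ blocks of $z$ lie outside $G_2$. They are nonzero, and all but at most $p$ of them equal the corresponding blocks of $y$. Finally, $k/3-p\ge k/4$.
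\end{proof}

\section{A covering of a frame by boxes}\label{S:frames}

In this section we introduce the objects on which the induction is performed.

\begin{defn}\label{D:frame}
Let $\eps>0$. An {\it $\eps$-frame} is a triple $(K,\pi,r)$, where $K$ is a Peano continuum containing $\M$, the map $\pi:K\to\PP$ is continuous, $r:K\to\M$ is a retraction, and the following hold.
\begin{itemize}
\item[(F1)] For each $\xi\in K$ there is a continuous map $\phi$ from a neighbourhood of $0\in\C^p$ to $K$ such that $\pi\circ\phi$ is a $p$-disc, and $\phi(0)$ is joined to $\xi$ by a path on which $\pi$ is constant.
\item[(F2)] If $\pi(\xi)=\pi(\xi')$, then $\dist(r(\xi),r(\xi'))<\eps$.
\item[(F3)] Every map $j$ from a finite graph to $K$ is homotopic to $r\circ j$ by a homotopy whose tracks have images of diameter less than $\eps$ under both $r$ and $\pi$.
\end{itemize}
\end{defn}

In particular, $\dist(\pi(\xi),\pi(r(\xi)))<\eps$ for all $\xi\in K$. The inductive step of the construction is the following statement, which is proved in Section~\ref{S:refine}.

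\begin{prop}\label{P:refine}
Let $(K,\pi,r)$ be an $\eps$-frame, and let $\eps'>0$. There is an $\eps'$-frame $(K',\pi',r')$ such that, for every $x\in\M$, some $\xi\in K$ satisfies
\begin{equation}\label{E:close}
\dist(\pi'(x),\pi(\xi))<\eps',\quad \dist(r(\xi),x)<13\eps,\quad \dist(\pi(\xi),\pi(x))<13\eps.
\end{equation}
\end{prop}

We fix $(K,\pi,r)$, $\eps$ and $\eps'$ until the end of Section~\ref{S:refine}. Let $\tau=\min\{\eps,\eps',1\}/10$, and consider the thickened frame
$$\wh K=\{(\xi,w)\in K\times\PP:\dist(\pi(\xi),w)\le\tau\}.$$
It is a bundle of closed balls over $K$, hence a Peano continuum. We regard $\M\subset K$ as lying in its zero section. Define
$$\wh r(\xi,w)=r(\xi),\qquad \Pi(\xi,w)=w,\qquad \Theta=(\wh r,\Pi):\wh K\to\M\times\PP.$$
Contracting the balls and then applying (F3), we see that every map $j$ from a finite graph to $\wh K$ is homotopic to $\wh r\circ j$ along tracks whose $\Theta$-images have diameter less than $2\eps$.

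By a {\it box} we mean a holomorphic embedding $\Psi$ of a neighbourhood of $B$ into $\PP$ such that $\diam\Psi(B)<\eps'$. The purpose of the thickening is that we can place a box at any point of $\wh K$, including points over the boundaries of the balls, without $\Psi(W)$ leaving $\wh K$.

\begin{lemma}\label{L:box}
For every point of $\wh K$ there are a box $\Psi$ and a continuous map $\wh\Psi:W\to\wh K$ such that $\Pi\circ\wh\Psi=\Psi|_W$ and $\diam\wh r(\wh\Psi(W))<\eps'$, and such that $\wh\Psi(0)$ is joined to the given point by a path on which $\Pi$ is constant.
\end{lemma}

\begin{proof}
Let $(\xi,w)$ be the given point. By (F1), we may assume that $\xi=\phi(0)$, where $\pi\circ\phi$ is a $p$-disc. Let $Z_0\in\C^{N+1}$ be a unit vector representing $\pi(\xi)$. Let $Z_0+V$ be its orthogonal projection to the line $w$, so that $|V|\le\sin\tau<1$. The linear map $AZ=Z+\langle Z,Z_0\rangle V$ defines an automorphism of $\PP$ that sends $\pi(\xi)$ to $w$. For a unit vector $Z$ with $[Z]\ne[Z_0]$,
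$$\sin\dist([Z],[AZ])\le|\langle Z,Z_0\rangle|\,|V|<\sin\tau.$$
Thus $\psi=A\circ\pi\circ\phi$ is a $p$-disc with centre $w$, and
\begin{equation}\label{E:strict}
\dist(\psi(t),\pi(\phi(t)))<\tau\quad\text{for }t\ne0.
\end{equation}

Extend $\psi$ to a holomorphic chart $\chi$ near $0\in\C^p\times\C^{N-p}$, with $\chi(t,0)=\psi(t)$. For $z\in\C^N$, let $t(z)\in\C^p$ consist of the $\zeta$-coordinates of the first $p$ blocks of $z$. If $z\in T$, then one of these blocks lies in $G_1$, and so $t(z)\neq0$. In particular $t(e)\ne0$. Hence we can complete $t$ to a linear isomorphism $(t,v):\C^N\to\C^p\times\C^{N-p}$ with $v(e)=0$. Set
$$\Psi(z)=\chi(\rho\,t(z),\eta\,v(z)),\qquad \wh\Psi(z)=\bigl(\phi(\rho\,t(z)),\Psi(z)\bigr).$$
The conditions on the diameters hold when $\rho,\eta>0$ are small. Since $v=0$ on $[0,e]$, the map $\wh\Psi$ sends $[0,e]$ into $\wh K$. Fix $\rho$. Since $t\ne0$ on the compact set $T$, it follows from \eqref{E:strict} that $\wh\Psi(T)\subset\wh K$ for small $\eta$.
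\end{proof}

\section{A perturbation result for the manifold}\label{S:pert}

In this section we replace $\pi|_\M$ by a map that passes through the sets $\Psi(W)$ of finitely many boxes. We also arrange that each point of $\M$ can be joined to the centre of a box without leaving that box.

\begin{prop}\label{P:pert}
There are a continuous map $f':\M\to\PP$, finitely many boxes $\Psi_b$, and pairwise disjoint arcs $\M_b\subset\M$ with endpoints $x_b$, such that the following hold.
\begin{itemize}
\item[(i)] For every $x\in\M$, some $\xi\in K$ satisfies \eqref{E:close} with $f'(x)$ in place of $\pi'(x)$.
\item[(ii)] $\diam\M_b<\eps'$, $f'(\M_b)=\Psi_b(W)$ and $f'(x_b)=\Psi_b(0)$.
\item[(iii)] Every $x\in\M$ is joined to some $x_b$ by a path whose image under $f'$ lies in $\Psi_b(\inte B)$.
\item[(iv)] The sets $E_b=\Psi_b(E)$ are pairwise disjoint. On $\M\setminus\bigcup\M_b$, the map $f'$ is smooth and injective, and takes no values in $\bigcup E_b$.
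\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1.} {\it A graph in $\wh K$.}
Given a point of $\wh K$, take $\Psi$ and $\wh\Psi$ as in Lemma~\ref{L:box}, and a small open ball about $\Psi(0)$ whose closure lies in $\Psi(\inte B)$. One component of the preimage of this ball under $\Pi$ contains both the given point and $\wh\Psi(0)$. By compactness, we get finitely many pairs $(\Psi_b,\wh\Psi_b)$ and a cover of $\wh K$ by connected open sets $O_b\ni\wh\Psi_b(0)$. We may choose $0<\delta<\tau$ such that
\begin{equation}\label{E:margin}
\text{the $10\delta$-neighbourhood of $\Pi(O_b)$ lies in $\Psi_b(\inte B)$ for all $b$.}
\end{equation}

Let $\mathcal U$ be a finite cover of $\wh K$ by nonempty connected open sets whose $\Theta$-images have diameter less than $\delta/2$. Let $\Gamma_0$ be the graph with a vertex $v_U$ for each $U\in\mathcal U$, and an edge for each pair of distinct members that meet. Define $j:\Gamma_0\to\wh K$ by sending $v_U$ into $U$, and the edge $v_Uv_{U'}$ into $U\cup U'$.

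For each $b$, choose $U\ni\wh\Psi_b(0)$. Add a new vertex $x_b$ and an edge from $v_U$ to $x_b$. Extend $j$ so that it maps this edge into $U$, with $j(x_b)=\wh\Psi_b(0)$. Add one more edge $\M_b$, joining $x_b$ to a further new vertex. On it put $j=\wh\Psi_b\circ\omega_b$, where $\omega_b:\M_b\to W$ is a continuous surjection with $\omega_b(x_b)=0$. Call the resulting graph $\Gamma$.

Since $d\ge3$, the map $\wh r\circ j$ can be approximated by a piecewise linear embedding. We use it to regard $\Gamma$ as a subset of $\M$. If the approximation is close enough and $\mathcal U$ is fine enough, then:
\begin{itemize}
\item $\diam\M_b<\eps'$ for all $b$;
\item every point of $\M$ is joined to a vertex of $\Gamma_0$ by a path in $\M$ whose $\Theta$-image has diameter less than $\eps$;
\item the inclusion $\Gamma\subset\wh K$ is homotopic to $j$ along tracks whose $\Theta$-images have diameter less than $5\eps/2$.
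\end{itemize}
There is a retraction of $\M\times[0,1]$ onto $(\M\times\{0\})\cup(\Gamma\times[0,1])$ that changes the $\M$-coordinate arbitrarily little. Using it to extend the last homotopy, we obtain a map $\wh g:\M\to\wh K$ with
\begin{equation}\label{E:ghat}
\wh g|_\Gamma=j,\qquad \dist(\Theta(\wh g(x)),\Theta(x))<3\eps\quad\text{for }x\in\M.
\end{equation}
Let $g=\Pi\circ\wh g$. Call a path in $\M$ {\it admissible} if, for some $b$, it ends at $x_b$ and its image under $g$ lies in the open $2\delta$-neighbourhood of $\Pi(O_b)$.

Every point of $\Gamma_0$ is the starting point of an admissible path. Indeed, move along an edge to a vertex $v_U$, and choose $b$ so that $U$ meets $O_b$. As $O_b$ is connected, we can continue to $x_b$ through vertices whose sets all meet $O_b$. Admissibility is an open condition, so the same is true of all points of $\M$ close enough to $\Gamma_0$.
\smallskip

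\noindent{\bf Step 2.} {\it Modification along arcs.}
Choose finitely many distinct points $a_i\in\M\setminus\Gamma$ such that every point of $\M$ is joined to some $a_i$ by a path whose $g$-image has diameter less than $\delta$. For each $i$, take a path $\gamma_i:[0,1]\to\M$ from a vertex of $\Gamma_0$ to $a_i$, whose $\Theta$-image has diameter less than $\eps$. Divide $[0,1]$ into intervals that $\wh g\circ\gamma_i$ maps into members of $\mathcal U$, and follow the corresponding edges. This gives a path $\gamma_i^*:[0,1]\to\Gamma_0$ with $\gamma_i^*(0)=\gamma_i(0)$, such that
$$c_i=\Theta\circ\wh g\circ\gamma_i^*\quad\text{satisfies}\quad\dist\bigl(c_i,\Theta\circ\wh g\circ\gamma_i\bigr)<\delta.$$
By \eqref{E:ghat}, the whole path $c_i$ lies within distance $4\eps+\delta$ of $\Theta(a_i)$. Let $c_i'$ denote the $\PP$-component of $c_i$.

Consider the path equal to $\gamma_i(-s)$ for $-1\le s\le0$, and to $\gamma_i^*(s)$ for $0\le s\le1$. Since $d\ge3$, these paths can be approximated by pairwise disjoint smooth arcs $\beta_i:[-1,1]\to\M\setminus\bigcup\M_b$ with $\beta_i(-1)=a_i$. We may assume that $\Theta(\wh g(\beta_i(s)))$ is at distance less than $\delta$ from $c_i(|s|)$, and that each point of $\beta_i([0,1])$ starts an admissible path.

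For each $i$, choose a finite set in $[0,1]$ so dense that every point of $[0,1]$ is joined to it by an interval whose $c_i'$-image has diameter less than $\delta$. For each $s$ in this set, choose an admissible path starting at $\beta_i(s)$. By general position, we may assume that these finitely many paths meet the union of the arcs $\beta_i$ only at their starting points.

Thicken the arcs $\beta_i$ to disjoint tubes $R_i\subset\M\setminus\bigcup\M_b$, with coordinates $(s,v)\in[-1,1]\times\{v\in\R^{d-1}:|v|\le1\}$. We take them so thin that
\begin{equation}\label{E:tube}
\dist\bigl(\Theta(\wh g(s,v)),c_i(|s|)\bigr)<\delta\quad\text{on }R_i,
\end{equation}
and that each chosen path meets only the tube in which it starts. As the tubes shrink, the last point at which a chosen path meets its tube tends to the starting point of the path. Hence we may also assume that the values of $|s|$ at these last points have the density property stated above.

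On $R_i$, set $u(s,v)=\max\{|s|,1-|v|\}$. Then $u=|s|$ on $\partial R_i$. Since $d\ge3$, the level sets of $u$ are path connected, and so is the preimage under $u$ of any interval. By \eqref{E:tube}, $\dist(g,c_i'\circ u)<\delta$ on $\partial R_i$. Using the exponential map of $\PP$, we find a continuous $g':\M\to\PP$ that equals $g$ outside the interiors of the tubes, and satisfies $\dist(g',c_i'\circ u)<\delta$ on $R_i$.

We claim that
\begin{equation}\label{E:conn}
\parbox{0.8\textwidth}{every $x\in\M$ is joined to some $x_b$ by a path whose $g'$-image lies in the $6\delta$-neighbourhood of $\Pi(O_b)$.}
\end{equation}
First let $x\in R_i$. Among the last points described above there is a point $q$ such that the interval between $u(x)$ and $u(q)$ has $c_i'$-image of diameter less than $\delta$. Join $x$ to $q$ in the preimage of this interval. Along this path $g'$ stays within $3\delta$ of $g'(q)=g(q)$. Then continue along the admissible path, on the rest of which $g'=g$. The resulting path has $g'$-image in the $5\delta$-neighbourhood of $\Pi(O_b)$. If $x$ lies in no tube, first follow a path towards some $a_i$, whose $g$-image has diameter less than $\delta$, until it meets a tube. This proves \eqref{E:conn}.

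We also claim that for every $x\in\M$ there is $\wh\xi\in\wh K$ with
\begin{equation}\label{E:near}
\dist(g'(x),\Pi(\wh\xi))<\delta,\qquad\dist(\Theta(\wh\xi),\Theta(x))<12\eps.
\end{equation}
Outside the tubes take $\wh\xi=\wh g(x)$. For $x\in R_i$ take $\wh\xi=\wh g(\gamma_i^*(u(x)))$. By \eqref{E:ghat} and \eqref{E:tube}, the second distance is then less than $3\eps+\delta+2(4\eps+\delta)<12\eps$.
\smallskip

\noindent{\bf Step 3.} {\it General position.}
The sets $\Psi_b(E)$ have size $29k$, and $\PP$ has real dimension $80k$. The unitary transformations that make one of these sets meet another therefore form a null set. So we can compose each $\Psi_b$ with a unitary transformation, arbitrarily close to the identity, to make the sets $E_b$ pairwise disjoint. Adjust $g'$ near $\M_b$ so that it equals $\Psi_b\circ\omega_b$ on $\M_b$ for the new $\Psi_b$.

Next, approximate $g'$ on the open manifold $\M\setminus\bigcup\M_b$, in the strong $\mathcal C^0$ topology, by a smooth injective map that avoids the compact set $\bigcup E_b$. This is possible because $2d<80k$ and $d+29k<80k$. We choose the approximation so that the error tends to $0$ at the arcs $\M_b$, and thus obtain a continuous map $f'$ on $\M$. We may assume that the boxes have moved by less than $\delta$, and that $\dist(f',g')<2\delta$.

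Now (ii) and (iv) hold by construction. Property (iii) follows from \eqref{E:margin} and \eqref{E:conn}. Property (i) follows from \eqref{E:near}, with $\xi$ the $K$-component of $\wh\xi$.
\end{proof}

\section{A refinement result for frames}\label{S:refine}

In this section we prove Proposition~\ref{P:refine}. Let $f'$, $\Psi_b$, $\M_b$ and $x_b$ be as in Proposition~\ref{P:pert}. By parts (ii) and (iv) of that proposition and Lemma~\ref{L:F}(c), the set $f'(\M)$ has size $6k-28p$.

By part (iii), we can cover $\M$ by finitely many small closed balls $\sigma$, each equipped with an index $b=b(\sigma)$ and a homotopy $\alpha_\sigma:\sigma\times[0,1]\to\M$ from the inclusion to the constant map $x_b$, such that
$$f'\circ\alpha_\sigma\text{ takes values in }\Psi_b(\inte B),\qquad\diam\alpha_\sigma(\sigma\times\{s\})<\eps'\ \text{ for all }s.$$
Indeed, first contract $\sigma$ within itself, and then follow a path given by (iii). Let
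\begin{align*}
Q_\sigma&=\sigma\times[0,1]\times\{t\in\C^p:|t|\le1\},\\
Q_\sigma^\circ&=\{(x,s,t)\in Q_\sigma:s<1,\ 0<|t|<1\},
\end{align*}
and define
$$\mu(s,t)=(1-s)\,(t,\ st,\ t_1^2,\dots,t_p^2)\in\C^{3p}.$$
Comparing the three groups of coordinates, we see that for $s,s'<1$, $t,t'\ne0$ and $\lambda>0$,
\begin{equation}\label{E:mu}
\mu(s',t')=\lambda\mu(s,t)\quad\Longrightarrow\quad(s',t')=(s,t).
\end{equation}

Given small complex linear maps $L_\sigma:\C^{3p}\to\C^N$, define $z_\sigma:Q_\sigma\to\inte B$ by
$$z_\sigma(x,s,t)=y_\sigma(x,s)+L_\sigma\mu(s,t),\qquad y_\sigma=\Psi_{b(\sigma)}^{-1}\circ f'\circ\alpha_\sigma.$$
Let $\pi_\sigma=\Psi_{b(\sigma)}\circ z_\sigma$. The discs $\pi_\sigma(x,s,\cdot)$ have their centres on $f'(\M)$. To fill in their boundaries, we set
\begin{align*}
S_\sigma&=\{\lambda z_\sigma(x,s,t):(x,s,t)\in Q_\sigma,\ |t|=1,\ 0\le\lambda\le1\},\\
F_b&=\Psi_b\Bigl(F(\{0\})\cup\bigcup_{b(\sigma)=b}F(S_\sigma)\Bigr).
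\end{align*}
The images of $y_\sigma$ and $\pi_\sigma$, and the sets $S_\sigma$, all have size $6k$. By Lemma~\ref{L:F}, each $F_b$ is a contractible Peano continuum of size $12k$. It contains $f'(\M_b)=\Psi_b(W)$.

\begin{lemma}\label{L:sep}
For almost every choice of small maps $L_\sigma$, these maps are injective and the following hold for each $\sigma$.
\begin{itemize}
\item[(a)] Let $b=b(\sigma)$. The set $\Psi_b(F(S_\sigma)\setminus E)$ is disjoint from $f'(\M)$, from $F_{b'}$ for all $b'\ne b$, and from $\pi_{\sigma'}(Q_{\sigma'}^\circ)$ for all $\sigma'$.
\item[(b)] The set $\pi_\sigma(Q_\sigma^\circ)$ is disjoint from $f'(\M)$, from all the sets $E_b$, and from $\pi_{\sigma'}(Q_{\sigma'}^\circ)$ for all $\sigma'\ne\sigma$.
\item[(c)] Two points of $Q_\sigma^\circ$ with the same image under $\pi_\sigma$ have the same coordinates $(s,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The exceptional sets are Borel. By Fubini's theorem, it suffices to fix $\sigma$ and the maps $L_{\sigma'}$, $\sigma'\ne\sigma$, and to show that almost every $L=L_\sigma$ satisfies (a)--(c). Almost every $L$ is injective, since $3p\le N$. Let $Y$ be the image of $y_\sigma$. For a set $I$ of indices, let $z_I$ denote the corresponding blocks of $z$. For any nonzero $\nu\in\C^{3p}$, the map $L\mapsto(L\nu)_I$ is surjective.

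Let $z\in F(S_\sigma)\setminus E$. By Lemma~\ref{L:F}(d), there is a set $I$ of $k/4$ indices such that
\begin{equation}\label{E:I}
z_I=\lambda\bigl(y+L\mu(s,t)\bigr)_I,\qquad y\in Y,\quad|t|=1,\quad s<1,\quad\lambda>0.
\end{equation}
Here $s<1$ and $\lambda>0$ because $z_I\ne0$. This is an equation in a space of real dimension $20k$, and there are finitely many possibilities for $I$.

Apart from $\pi_\sigma(Q^\circ_\sigma)$, the sets to be avoided in (a) do not depend on $L$, and they have size $12k$. If $\Psi_b(z)$ lies in one of them, then \eqref{E:I} places $(L\mu(s,t))_I$ in a fixed set of size $12k+6k+1$. The parameters $(s,t)$ range over a manifold of dimension $2p+1$. Since $18k+2p+2<20k$, Lemma~\ref{L:gp} excludes this for almost every $L$.

If instead $\Psi_b(z)\in\pi_\sigma(Q_\sigma^\circ)$, then $z=y'+L\mu(s',t')$ with $y'\in Y$, $s'<1$ and $0<|t'|<1$. Hence
$$\bigl(L(\mu(s',t')-\lambda\mu(s,t))\bigr)_I=(\lambda y-y')_I.$$
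The vector to which $L$ is applied is nonzero by \eqref{E:mu}. The right side lies in a fixed set of size $12k+1$, and there are at most $4p+3$ parameters. Lemma~\ref{L:gp} applies again, and (a) follows.

The sets to be avoided in (b) do not depend on $L$, and they have size $29k$. A failure of (b) places $L\mu(s,t)$ in a fixed subset of $\C^N$ of size $35k$, for some $s<1$ and $t\ne0$. A failure of (c) places $L(\mu(s,t)-\mu(s',t'))$ in the set $Y-Y$, which has size $12k$, and here $\mu(s,t)\ne\mu(s',t')$ by \eqref{E:mu}. Since $\C^N$ has real dimension $80k$, both possibilities are excluded by Lemma~\ref{L:gp}.
\end{proof}

We fix such maps $L_\sigma$. The set $F_b\setminus E_b$ is covered by the sets considered in Lemma~\ref{L:sep}(a). Together with Proposition~\ref{P:pert}(iv), this gives
\begin{equation}\label{E:sep}
F_b\cap F_{b'}=\emptyset\quad(b\ne b'),\qquad (f')^{-1}(F_b)=\M_b,\qquad F_b\cap\pi_\sigma(Q_\sigma^\circ)=\emptyset
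\end{equation}
for all $b$ and $\sigma$.

\begin{proof}[Proof of Proposition~\ref{P:refine}]
Let $C_b$ be the mapping cylinder of $f'|_{\M_b}:\M_b\to F_b$. It is the union of $\M_b\times[0,1]$ and $F_b$, with $(x,1)$ identified with $f'(x)$. Glue $C_b$ to $\M$ along $\M_b=\M_b\times\{0\}$. To the space $\M\cup\bigcup C_b$, attach each $Q_\sigma$ along $Q_\sigma\setminus Q_\sigma^\circ$ by the following map, where $b=b(\sigma)$:
$$(x,s,t)\mapsto
\begin{cases}
\alpha_\sigma(x,s)\in\M,& t=0,\\
\pi_\sigma(x,s,t)\in F_b,& |t|=1,\\
(x_b,|t|)\in\M_b\times[0,1],& s=1.
\end{cases}$$
These formulas agree where they overlap, because $\pi_\sigma=\Psi_b(0)=f'(x_b)$ when $s=1$. The resulting space $K'$ is a Peano continuum containing $\M$. Define $\pi':K'\to\PP$ to be $f'$ on $\M$, the map $(x,u)\mapsto f'(x)$ on $\M_b\times[0,1]$, the inclusion on $F_b$, and $\pi_\sigma$ on $Q_\sigma$. Then \eqref{E:close} holds by Proposition~\ref{P:pert}(i).

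We define $r'$ as the end of a strong deformation retraction of $K'$ onto $\M$, performed in two stages. Radial projection from the point $(-1,1/2)$ deforms the square $\{0\le s,u\le1\}$ onto the union of the three sides $u=0$, $u=1$ and $s=1$. Apply this deformation to $(s,|t|)$, keeping $x$ and the direction of $t$ fixed. This deforms $Q_\sigma$ onto $Q_\sigma\setminus Q_\sigma^\circ$, and all points of a track have the same endpoint. In the second stage we deform each $C_b$ onto $\M_b$. This is possible because $\M_b$ and $F_b$ are both contractible; see~\cite[Corollary~0.21]{Hat}.

It remains to verify that $(K',\pi',r')$ is an $\eps'$-frame.
\smallskip

\noindent(F3) Along each track of the deformation, $r'$ is either constant or takes values in a single arc $\M_b$. The image under $\pi'$ of a nonconstant track lies in a single set $\Psi_b(B)$. Both of these sets have diameter less than $\eps'$.
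\smallskip

\noindent(F2) Suppose that two distinct points of $K'$ have the same image under $\pi'$. By Lemma~\ref{L:sep}, \eqref{E:sep} and Proposition~\ref{P:pert}(iv), there are only two possibilities. Either both points lie in the same $C_b$, or both lie in the same $Q_\sigma^\circ$ and have the same coordinates $(s,t)$. Their images under $r'$ then both lie in one arc $\M_b$, or both lie in one set $\alpha_\sigma(\sigma\times\{s^*\})$. These sets have diameter less than $\eps'$.
\smallskip

\noindent(F1) For $s<1$, the map $t\mapsto\pi_\sigma(x,s,t)$ is a holomorphic embedding. This provides discs at the points of $Q_\sigma^\circ$. Taking $s=0$, it provides a disc at each $x\in\sigma$, and hence at every point of $\M$. Lemma~\ref{L:F}(b) provides discs at the points of $F_b\setminus\Psi_b(W)$. Since $\Psi_b(W)=f'(\M_b)$, each remaining point of $C_b$ lies on a segment $\{x\}\times[0,1]$ with $x\in\M_b$. This segment joins it to $\M$, and $\pi'$ is constant on it.
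\end{proof}

\section{Proof of the main result}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{t.main}]
To start the induction, let $K_0=\M\times\C\PP^p$, and identify $\M$ with $\M\times\{\mathrm{pt}\}$. Let $r_0$ be the projection to $\M$. Let $\pi_0$ be the projection to $\C\PP^p$, followed by a linear embedding into $\PP$. Since $\C\PP^p$ is simply connected, this is an $\eps_0$-frame for any $\eps_0$ larger than the diameters of $\M$ and $\PP$.

Suppose that an $\eps_j$-frame $(K_j,\pi_j,r_j)$ has been constructed. By (F2) and compactness, there is $\kappa_j>0$ such that
\begin{equation}\label{E:kappa}
\dist(\pi_j(\xi),\pi_j(\xi'))<\kappa_j\quad\Longrightarrow\quad\dist(r_j(\xi),r_j(\xi'))<\eps_j.
\end{equation}
Choose $0<\eps_{j+1}<\min\{\eps_j/2,\kappa_j/60\}$, and let $(K_{j+1},\pi_{j+1},r_{j+1})$ be the $\eps_{j+1}$-frame given by Proposition~\ref{P:refine}.

Put $f_j=\pi_j|_\M$. By \eqref{E:close}, $\dist(f_{j+1},f_j)<14\eps_j$. Hence $f_j$ converges uniformly to a continuous map $f:\M\to\PP$, and $\dist(f,f_j)\le28\eps_j$.

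We show that $f$ is injective. Suppose that $f(x)=f(x')$, and fix $j$. Let $\xi,\xi'\in K_j$ be the points associated with $x,x'$ by \eqref{E:close}. Both $\pi_j(\xi)$ and $\pi_j(\xi')$ are within distance $29\eps_{j+1}<\kappa_j/2$ of $f(x)$. By \eqref{E:kappa} and \eqref{E:close}, we get $\dist(x,x')<27\eps_j$. As $j$ is arbitrary, $x=x'$. Thus $f$ is a topological embedding.

The compact set $X_j=\pi_j(K_j)$ contains $f_j(\M)$, and it lies in the $\eps_j$-neighbourhood of $f_j(\M)$. So $X_j\to f(\M)$ in the Hausdorff metric. By (F1), each point of $X_j$ is the centre of a $p$-disc contained in $X_j$. By Lemma~\ref{L:limit}, $f(\M)$ is $p$-pseudoconcave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hartogs}]
Apply Theorem~\ref{t.main} to $\M=S^{2p}$, with $p+1$ in place of $p$. The image $X$ is $(p+1)$-pseudoconcave, and hence $p$-pseudoconcave. Suppose that $X$ contains a $p$-disc. By invariance of domain, $X$ coincides with this disc near its centre. In suitable local coordinates $(z',z'')\in\C^p\times\C^{N-p}$ we then have $X=\{z''=0\}$. The function $|z''|^2$ is constant on $X$, and its Levi form has $N-p$ positive eigenvalues. This contradicts $(p+1)$-pseudoconcavity.
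\end{proof}

\begin{rem}\label{r.codim}
The order of growth of $N$ in Theorem~\ref{t.main} cannot be improved. Let $X\subset\C\PP^N$ be a nonempty $p$-pseudoconcave compact set with $\check H^2(X;\mathbb Q)=0$, for example a topological sphere of dimension at least three. Put $q=N-p$. By Matsumoto~\cite{Ma}, the complement of $X$ is $q$-complete with corners. By Diederich--Forn\ae ss~\cite{DF}, it is therefore $(N-\lfloor N/q\rfloor+1)$-complete. Its homology thus vanishes in degrees above $2N-\lfloor N/q\rfloor$. On the other hand, the hyperplane class vanishes on $X$, so by duality the complement has nonzero homology in degree $2N-2$. Hence $\lfloor N/q\rfloor\le2$, that is, $N>3p/2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} R. F. Basener, {\it A generalized Shilov boundary and analytic structure}, Proc. Amer. Math. Soc. {\bf 47} (1975), 98--104.

\bibitem{BFM} J. Bryant, S. Ferry and W. Mio, {\it $UV^k$-mappings on homology manifolds}, Algebr. Geom. Topol. {\bf 13} (2013), 2141--2170.

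\bibitem{DF} K. Diederich and J. E. Forn\ae ss, {\it Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. {\bf 82} (1985), 291--305.

\bibitem{Ha} F. Hartogs, {\it \"Uber die aus den singul\"aren Stellen einer analytischen Funktion mehrerer Ver\"anderlichen bestehenden Gebilde}, Acta Math. {\bf 32} (1909), 57--79.

\bibitem{Hat} A. Hatcher, {\it Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HP} J. H. Hubbard and P. Papadopol, {\it Superattractive fixed points in $\C^n$}, Indiana Univ. Math. J. {\bf 43} (1994), 321--365.

\bibitem{Ke} L. V. Keldysh, {\it A monotone mapping of a cube onto a cube of higher dimension} (Russian), Mat. Sb. {\bf 41} (1957), 129--158.

\bibitem{Ma} K. Matsumoto, {\it Boundary distance functions and $q$-convexity of pseudoconvex domains of general order in K\"ahler manifolds}, J. Math. Soc. Japan {\bf 48} (1996), 85--107.

\bibitem{Mi} J. Milnor, {\it Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

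\bibitem{Ni} T. Nishino, {\it Sur les ensembles pseudoconcaves}, J. Math. Kyoto Univ. {\bf 1} (1962), 225--245.

\bibitem{Ok} K. Oka, {\it Note sur les familles de fonctions analytiques multiformes etc.}, J. Sci. Hiroshima Univ. Ser. A {\bf 4} (1934), 93--98.

\bibitem{PS} T. Pawlaschyk and N. Shcherbina, {\it Foliations of continuous $q$-pseudoconcave graphs}, Indiana Univ. Math. J. {\bf 71} (2022), 1627--1648.

\bibitem{Si} N. Sibony, {\it Multi-dimensional analytic structure in the spectrum of a uniform algebra}, in Spaces of analytic functions, Lecture Notes in Math. {\bf 512}, Springer, 1976, 139--165.

\bibitem{Sl} Z. S\l odkowski, {\it Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. {\bf 115} (1986), 105--130.

\bibitem{St} G. Stolzenberg, {\it A hull with no analytic structure}, J. Math. Mech. {\bf 12} (1963), 103--111.

\bibitem{Vi} A. G. Vitushkin, {\it On a problem of Rudin} (Russian), Dokl. Akad. Nauk SSSR {\bf 213} (1973), 14--15.

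\bibitem{Wa} J. J. Walsh, {\it Monotone and open mappings on manifolds. I}, Trans. Amer. Math. Soc. {\bf 209} (1975), 419--432.

\bibitem{We} J. Wermer, {\it Polynomially convex hulls and analyticity}, Ark. Mat. {\bf 20} (1982), 129--135.

\end{thebibliography}
\end{document}
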